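# A short proof of the uniform asymptotic expansions of the discrete Chebyshev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Wong expanded the discrete Chebyshev polynomials $t_n(aN,N+1)$ to all orders, uniformly in $a$ and $n/N$, in terms of Kummer's function and the gamma function. We give a short proof. The polynomial is written exactly as a combination of Kummer's function and its derivative, with coefficients holomorphic in $a$. Off the real axis, positivity and a quadratic identity give expansions of these coefficients. The maximum principle carries the expansions to the real axis.

## 1. Introduction

Let $t_n(x)=t_n(x,N+1)$ be the polynomial of degree $n$, with leading coefficient $\binom{2n}{n}$, that is orthogonal to all polynomials of lower degree for counting measure on $\{0,\dots,N\}$. Put

$$h=\frac1N,\quad a=\frac xN,\quad b=\frac nN,\quad a_\pm=\frac{1\pm\sqrt{1-b^2}}2,\quad K=(-1)^n\frac{(N+n+1)!}{n!\,(N-n)!}.$$

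Since $t_n(N-x)=(-1)^nt_n(x)$, it suffices to consider $a\le\frac12$.

### Previous results

The theorem below is the main result of Pan and Wong [10, §§6–9]. As far as I know, their 48-page paper contains the only previous proof. It deforms a double integral onto a steepest descent surface and shows that an implicit change of variables is univalent. It then integrates by parts and bounds the remainder in five separate regimes. Their sequel [11] treats $b\to0$ and $b\to1$ by the same method.

Lin and Wong [7, 8] obtained Airy-type formulas in the complex plane, with error $O(1/n)$, by Riemann–Hilbert analysis. The general Riemann–Hilbert theory of discrete orthogonal polynomials is due to Baik, Kriecherbauer, McLaughlin and Miller [1].

### The theorem

For $a<0$ and $\zeta>0$ define

$$S(a)=\int_0^b\operatorname{arccosh}\frac{1-2a}{\sqrt{1-v^2}}\,dv,\qquad T(a,\zeta)=\int_0^\zeta\sqrt{\frac14-\frac av}\,dv. \tag{1}$$

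Let $\zeta(a)$ solve $T(a,\zeta)=S(a)$, and put $\hat S=S-a\log(-a)+a$. We shall see that $\zeta$ continues analytically to $a\le\frac12$, and $\hat S$ to $a<a_-$. Set

$$\chi=b\log b+\tfrac{1-b}2\log(1-b)-\tfrac{1+b}2\log(1+b),$$

$$\eta=-\zeta,\qquad \gamma=\chi+\tfrac12\zeta,\qquad \tilde\gamma=\chi+\hat S.$$

Section 7 checks that these are the constants of [10].

**Theorem.** *There are real coefficients $c_l,d_l,e_l$, depending only on $a,b$ and analytic in $a$, with the following property. Fix an integer $p\ge0$ and $0<\delta<\frac12$. As $N\to\infty$, the following hold uniformly in $a$ and in $b\in[\delta,1-\delta]$.*

**(I)** *For $-1/\delta\le a\le\frac12$,*

$$t_n(x)=\frac{Ke^{N\gamma}}{\sqrt N}\left[M\cdot\Big(\sum_{l<p}\frac{c_l}{N^l}+O(N^{-p})\Big)+M'\cdot\Big(\sum_{l<p}\frac{d_l}{N^l}+O(N^{-p})\Big)\right].$$

*Here $M=M(x+1,1,\eta N)$ is Kummer's function, and $M'$ is its derivative in the third argument.*

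**(II)** *For $-\infty<a\le0$,*

$$t_n(x)=\frac{KN^{-x}e^{N\tilde\gamma}}{\sqrt N\,\Gamma(1-x)}\left[\sum_{l<p}\frac{e_l}{N^l}+O\Big(\frac{\sqrt{1+|a|}}{N^{p}}\Big)\right].$$

*This remains true for $0<a\le(1-\delta)a_-$ if $O\big(e^{-cN}/\operatorname{dist}(x,\{1,2,\dots\})\big)$ is added in the bracket, where $c=c(\delta)>0$. At positive integers $x$ the resulting estimate is read by continuity.*

As $a\to-\infty$ the leading coefficient $e_0$ has order $\sqrt{|a|}$, so (II) has relative error $O(N^{-p})$ there. The factor $\sqrt{1+|a|}$ cannot be dropped from the total remainder (§7).

### What is new

The contribution is the proof. It needs no steepest descent contours, conformal changes of variable or Airy functions. In (I), one application of the maximum principle controls the error everywhere, including at the endpoint $a=0$, at the turning point $a=a_-$ and near integer $x$.

Several ingredients have precedents.

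- Exact analytic coefficient functions at turning points were studied by Boyd [2] and by Dunster, Gil and Segura [4].
- The cancellation of poles in §6 is familiar from discrete Riemann–Hilbert problems [1].
- Expanding a diagonal Green function by means of a quadratic identity is the method of Gelfand and Dickey [5].
- Expansions of Cauchy transforms off the real axis are standard for random matrices; see [6].
- Lemma 1 rests on an easy case of the Carleman–Levinson–Sjöberg theorem [3, 12], which we prove.

### Standard facts

We use the following facts from [13, §2.8] and [9, §§5.11, 13.2, 18.22].

**(a)** The zeros of $t_n$ lie in $(0,N)$, and $\|t_n\|^2=\frac{(N+n+1)!}{(2n+1)(N-n)!}$. With $B(x)=(x+1)(N-x)$,

$$B(x)t_n(x+1)+B(x-1)t_n(x-1)=\big(B(x)+B(x-1)-n(n+1)\big)t_n(x).$$

**(b)** Put $\kappa=x+\frac12$ and

$$Z(z)=e^{-z/2}M(-x,1,z)=e^{z/2}M(x+1,1,-z),\qquad \tilde Z(z)=\Gamma(-x)e^{-z/2}U(-x,1,z).$$

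Both solve $(zw')'=(z/4-\kappa)w$, and $z(Z'\tilde Z-Z\tilde Z')=1$. As $z\to\infty$ in $|\arg z|\le1$, we have $U(-x,1,z)\sim z^x$. For integers $k\ge0$, we have $U(-k,1,z)=(-1)^kk!\,M(-k,1,z)$. Hence $\tilde Z$ has residue $-Z$ at $x=k$.

**(c)** For $|\arg w|<\pi$, the remainder in Stirling's series for $\log\Gamma(w)$ is at most the modulus of the first omitted term times a power of $\sec(\frac12\arg w)$.

We also record some elementary consequences of (1). Let

$$R=\sqrt{b^2-4a(1-a)}=2\sqrt{a_--a}\,\sqrt{a_+-a},\qquad P=\sqrt{1-4a/\zeta},$$

where the last three roots are principal. Then

$$S'=\log\frac{R-b}{R+b},\qquad \hat S'=\log\frac{4(1-a)}{(R+b)^2}, \tag{2}$$

$$T=\frac{\zeta P}2+a\log(-a)+a\log\frac4{\zeta(1+P)^2},\qquad T_\zeta=\frac P2,\qquad T_a=\log\frac{P-1}{P+1}. \tag{3}$$

So $\hat S$ is holomorphic off $[a_-,\infty)$, and $S$ is holomorphic off $[0,\infty)$. At infinity,

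$$S=b\log(-a)+\lambda+O(1/a),\qquad \lambda=b\log4-\tfrac12\int_0^b\log(1-v^2)\,dv.$$

By Stirling's series,

$$\frac{\|t_n\|}{|K|}=N^{-1/2}e^{N\chi+*},\qquad \binom{2n}n\frac{N^n}{\|t_n\|}=N^{-1/2}e^{N\lambda+*}, \tag{4}$$

where each $*$ has an asymptotic series in nonnegative powers of $h$, uniformly in $b$.

## 2. Expansions off the real axis

From now on $a$ is complex, $y=\operatorname{Im}a$, and $\mathbb H=\{y>0\}$. Functions may depend on $(n,N)$. All bounds are uniform for $b\in[\delta,1-\delta]$ and large $N$.

On a domain $D\subset\mathbb C^k$ put $\rho(\xi)=1+|\xi|+1/\operatorname{dist}(\xi,\partial D)$. Call a holomorphic function *moderate* if it is $O(\rho^m)$ for some $m$. Let $\mathcal A_p$ consist of the functions

$$F=F_0+hF_1+\dots+h^{p-1}F_{p-1}+h^pE_p, \tag{5}$$

where the $F_l$ and $E_p$ are moderate, and the $F_l$ depend on $(n,N)$ only through $b$. The $F_l$ are unique, as one sees by letting $N\to\infty$ with $b$ fixed. Put $\mathcal A=\bigcap_p\mathcal A_p$.

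Each $\mathcal A_p$ is a ring. By Cauchy's estimate it is closed under differentiation. On $\mathbb H$, Taylor's formula shows that $F\in\mathcal A_p$ implies $F(a+\theta h)-F(a)\in h\mathcal A_p$, uniformly for $-1\le\theta\le1$. We need two more rules.

**Inverses.** *If $F\in\mathcal A_p$ and $1/F$ is moderate, then $1/F\in\mathcal A_p$.*

For $p\ge1$, the limit $1/F_0$ is moderate. Now iterate $1/F=1/F_0-hE_1/(F_0F)$.

**Square roots.** *Let $F$, $F_0$ and $1/(F+F_0)$ be moderate, with $F_0$ depending on $(n,N)$ only through $b$. Suppose that, for every $p$, $F\in\mathcal A_p$ implies $F^2-F_0^2\in h\mathcal A_p$. Then $F\in\mathcal A$, with leading term $F_0$.*

Indeed, $F\in\mathcal A_p$ gives $F=F_0+(F^2-F_0^2)/(F+F_0)\in\mathcal A_{p+1}$.

Exponentials require a larger class. On a subset of $\{0<y<1\}$, call an expansion (5), given for all $p$, *tame* if each coefficient and each remainder is bounded by $\exp(my^{-m})$ for some $m$. Sums and products of tame expansions are tame.

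If $F\in\mathcal A$, then $F$ and $e^F$ have tame expansions wherever $\rho=O(1/y)$. For $e^F=e^{F_0}e^{hE_1}$, this follows from

$$\Big|e^{hE_1}-\sum_{j<p}\frac{(hE_1)^j}{j!}\Big|\le|hE_1|^pe^{|E_1|}.$$

**Lemma 1.** *Let $\Omega\subset\{|y|<1\}$ be open and symmetric about the real axis. It may depend on $b$. Let $F$ be holomorphic in $\Omega$, with $F(\bar a)=\overline{F(a)}$, and suppose $F$ has a tame expansion for $y>0$. Then each $F_l$ and $E_p$ extends holomorphically to $\Omega$, and is uniformly bounded at any fixed positive distance from $\partial\Omega$.*

*Proof.* First let $E$ be holomorphic in $\Omega$, with $|E|\le\exp(m|y|^{-m})$ for an integer $m\ge2$. Let $[v_1,v_2]$ be a real diameter of a closed disc in $\Omega$. Let $Q$ be the rhombus with this diagonal and with angle $2\pi/(3m)$ at $v_1$ and $v_2$. In $Q$, the function $\omega=(a-v_1)^{-m}+(v_2-a)^{-m}$ satisfies

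$$\operatorname{Re}\omega\ge\tfrac12\big(|a-v_1|^{-m}+|a-v_2|^{-m}\big).$$

On $\partial Q$ this is at least a positive constant times $|y|^{-m}$. So, for some $C=C(m)$, the function $Ee^{-C\omega}$ is continuous on $Q$ and bounded by $1$ on $\partial Q$. By the maximum principle, $|E|\le e^{C|\omega|}$ in $Q$. This bounds $E$ uniformly near the centre of the disc. Away from the real axis, $E$ is bounded by hypothesis.

Now use induction, starting from $E_0=F$. If $E_p$ is holomorphic in $\Omega$, the bound just proved applies to it. As $N\to\infty$ with $b$ fixed, $E_p\to F_p$ for $y>0$. By Vitali's theorem, $F_p$ extends to $\Omega$ with the same symmetry and the same bound. Hence $E_{p+1}=N(E_p-F_p)$ is holomorphic in $\Omega$. ∎

## 3. The polynomial off the real axis

Put

$$q(x)=\frac{(-1)^nt_n(x)}{\|t_n\|},\qquad \tilde q(x)=\sum_{k=0}^N\frac{q(k)}{k-x},\qquad \phi(a)=Nq(x)\tilde q(x).$$

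**Proposition 2.** *On $\mathbb H$ we have $\phi\in\mathcal A$ and $q=N^{-1/2}e^{NS+J}$ with $J\in\mathcal A$. The coefficients and remainders of $J$ are bounded on $\{|a|\ge2,\ y\ge0\}$.*

*Proof.* The quotient $(q(k)-q(x))/(k-x)$ is a polynomial in $k$ of degree less than $n$. Orthogonality therefore gives

$$\phi(a)=\sum_{k=0}^N\frac{q(k)^2}{kh-a}.$$

Since $\sum q(k)^2=1$, we have $|\phi|\le1/y$ and $\operatorname{Im}\phi\ge y/(1+|a|)^2$. Also $|2/R|\le1/y$ and $\operatorname{Im}(2/R)>0$. So $\phi$, $1/\phi$ and $1/(\phi+2/R)$ are moderate.

Next,

$$B(x)\big[q(x+1)\tilde q(x)-q(x)\tilde q(x+1)\big]=2n+1. \tag{6}$$

To see this, note that the residues at $0,\dots,N-1$ cancel, and that $B$ vanishes at $-1$ and $N$. The left side is thus a polynomial. It tends to $2n+1$ at infinity, because $\deg q=n$ and $q\tilde q\sim-1/x$.

Write $F^\pm(a)=F(a\pm h)$, and set

$$\beta=(a+h)(1-a),\qquad r=\frac{q(x+1)}{q(x)},\qquad \Pi=\beta\Big(r\phi+\frac{\phi^+}r\Big).$$

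By (6),

$$2\beta r\phi=\Pi+2b+h,\qquad 2\beta\phi^+/r=\Pi-2b-h. \tag{7}$$

The difference equation in (a) reads $\beta r+\beta^-/r^-=\beta+\beta^--b^2-bh$. Multiplying the two identities (7) together, and multiplying the difference equation by $2\phi$, we obtain

$$\Pi^2=(2b+h)^2+4\beta^2\phi\phi^+,\qquad \Pi+\Pi^-=2(\beta+\beta^--b^2-bh)\phi. \tag{8}$$

The first identity shows that $\Pi$ is moderate. Suppose $\phi\in\mathcal A_p$. Write the second identity as

$$\Pi=(\beta+\beta^--b^2-bh)\phi+\tfrac12(\Pi-\Pi^-).$$

Iterating it gives $\Pi\in\mathcal A_p$, and then $\Pi\equiv(2a(1-a)-b^2)\phi$ modulo $h\mathcal A_p$. The first identity now gives $R^2\phi^2\equiv4$ modulo $h\mathcal A_p$.

By the square root rule, $\phi\in\mathcal A$, with leading term $2/R$. Hence $\Pi\in\mathcal A$. By (7), $r$ and $1/r$ lie in $\mathcal A$, and the leading term of $r$ is

$$\frac{2a(1-a)-b^2+bR}{2a(1-a)}=\frac{R-b}{R+b}=e^{S'}.$$

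It remains to recover $q$ from $r$. Let $Na_1,\dots,Na_n$ be the zeros of $q$, and put $L=h\log q(Na)$. Then $L''=-h\sum(a-a_j)^{-2}$ is moderate, and

$$r'/r=\int_0^1L''(a+\theta h)\,d\theta.$$

So $L''\in\mathcal A_p$ implies $L''-r'/r\in h\mathcal A_p$. Thus $L''\in\mathcal A$, with leading term $S''$.

Put $\Lambda=h\sum\log(1-a_j/a)$, so that $\Lambda''=L''+b/a^2$. As a function of $u=-1/a$, the product $a^3\Lambda''$ is holomorphic in $|u|<1$. In the upper half of that disc, $\rho=O(1/\operatorname{Im}u)$. By Lemma 1, the coefficients and remainders of $\Lambda''$ are $O(|a|^{-3})$ for $|a|\ge2$. We may therefore integrate termwise in

$$\Lambda(a)=\int_a^{a+i\infty}(\xi-a)\Lambda''(\xi)\,d\xi.$$

This gives $\Lambda\in\mathcal A$, with leading term $S-b\log(-a)-\lambda$, and with bounded coefficients and remainders for $|a|\ge2$. Finally, apply (4) to

$$q=\binom{2n}n\frac{N^n}{\|t_n\|}(-a)^ne^{N\Lambda}.\qquad ∎$$

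## 4. Kummer's functions off the real axis

Fix $\varepsilon>0$ and assume $h\le\varepsilon$. In this section $\zeta=e^s$ is an independent variable and $z=N\zeta$. Define

$$\alpha(a)=\frac y{\max(\operatorname{Re}a,0)+y+\varepsilon},\qquad \mathcal D=\{(a,s):\ y>0,\ \operatorname{Re}s>\log\varepsilon,\ |\operatorname{Im}s|<\alpha(a)\}.$$

Then $0<\alpha<1$. Since $\arctan v>v/(1+v)$ for $v>0$, both $\arg a$ and $\arg\kappa$ lie in $(\alpha,\pi)$. Consequently $1-4a/\zeta$ has argument in $(-\pi,\alpha)$. So $P$ and $T$ are holomorphic in $\mathcal D$.

**Proposition 3.** *On $\mathcal D$, the functions $G=zZ\tilde Z$, $Z'/Z$ and $\tilde Z'/\tilde Z$ lie in $\mathcal A$. Moreover, $\tilde Z=N^{-1/2}e^{-NT+\tilde J}$ with $\tilde J\in\mathcal A$.*

*Proof.* The real-linear functional $\ell(v)=\operatorname{Im}(e^{i\alpha}\bar v)$ is positive for $\alpha-\pi<\arg v<\alpha$. Since $\alpha-|\operatorname{Im}s|\ge1/\rho$, we have

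$$\ell(-\kappa)>0,\qquad \ell(P)>0,\qquad \ell(z^j)\ge\frac{|z|^j}{3\rho}\quad(j=0,\pm1).$$

For $t>0$ let $u(t)=Z(z\min(t,1))\,\tilde Z(z\max(t,1))$. By (b), $(tu')'=(tz^2/4-\kappa z)u$ for $t\ne1$, and $u'(1-)-u'(1+)=1$. Also $u$ decays exponentially. Multiplying by $\bar u/z$ and integrating by parts gives

$$\frac{\bar G}{|z|^2}=\int_0^\infty\Big(\frac tz|u'|^2+\Big(\frac{tz}4-\kappa\Big)|u|^2\Big)dt. \tag{9}$$

Apply $\ell$. Since $u\not\equiv0$, we get $G\ne0$. We also get

$$\frac{\ell(\bar G)}{|z|^2}\ge\frac1{3\rho}\int_1^\infty|uu'|\,dt\ge\frac{|u(1)|^2}{6\rho}=\frac{|G|^2}{6\rho|z|^2}.$$

So $H=1/G$ satisfies $\ell(H)\ge1/(6\rho)$. In particular, the reciprocals of $H$, $H+P$, $H+1$ and $P+1$ are moderate.

For fixed $a$, $\arg H$ is harmonic in $s$ and takes values in an interval of length $\pi$. The gradient estimate for harmonic functions gives $H_s/H=O(\rho)$. Hence

$$\nu=\partial_s\log(Z\tilde Z)=-1-H_s/H$$

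is moderate. By the Wronskian relation,

$$\partial_s\log Z=\tfrac12(\nu+zH),\qquad \partial_s\log\tilde Z=\tfrac12(\nu-zH). \tag{10}$$

Both expressions solve the Riccati equation $\mu_s+\mu^2=z^2/4-\kappa z$. Substituting either one, and using $(zH)_s=-\nu zH$, we find

$$H^2=P^2-\frac2z-\frac{2\nu_s+\nu^2}{z^2}. \tag{11}$$

Here $1/z=he^{-s}$, so $H$ is moderate. If $H\in\mathcal A_p$, then $\nu\in\mathcal A_p$, and so $H^2-P^2\in h\mathcal A_p$. The square root rule gives $H\in\mathcal A$, with leading term $P$. With (10), this proves the first assertion.

Now work modulo the ideal $e^{-s}\mathcal A$ of $\mathcal A$. We have $H^2\equiv P^2\equiv1$. Dividing by $H+1$ and $P+1$ gives $H\equiv P\equiv1$, and hence $\nu\equiv-1$. By (11), $z(H-P)\equiv-2/(H+P)\equiv-1$. Therefore

$$\partial_s(\log\tilde Z+NT)=\tfrac12\big(\nu-z(H-P)\big)\in e^{-s}\mathcal A. \tag{12}$$

The integral of (12) over $s+[0,\infty)$ lies in $\mathcal A$, because $\rho(a,s+t)\le\rho(a,s)+t$. By (b) and (3), the limit of $\tilde Ze^{NT}$ along this ray is

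$$\Gamma(-x)(-x/e)^x=(-2\pi/x)^{1/2}e^{J_*}. \tag{13}$$

By (c), $J_*\in\mathcal A$ on $\mathbb H$, since $\sec(\frac12\arg(-a))\le2|a|/y$. This proves the second assertion. ∎

## 5. The function $\zeta$

**Lemma 4.** *The function $\zeta$ extends to a positive real-analytic function of $(a,b)\in(-\infty,\frac12]\times(0,1)$. For $0\le a\le\frac12$ it satisfies $0\le a\zeta'<\zeta$.*

*Proof.* Subtract $a\log(-a)$ from both sides of $T=S$. By (2) and (3), both sides become analytic for $a<a_-$ and $\zeta>\max(0,4a)$. For $a\le0$ we have $S>0$, while $T$ increases from $0$ to $\infty$ with $T_\zeta>0$. The implicit function theorem gives an analytic root in a neighbourhood of $\{a\le0\}$.

To continue this root, put

$$\Theta(\sigma)=\begin{cases}2\operatorname{arccosh}\sqrt\sigma,&\sigma\ge1,\\ 2\arccos\sqrt\sigma,&0\le\sigma\le1,\end{cases}\qquad \vartheta(v)=\Theta\Big(\frac{b^2}{4v(1-v)}\Big).$$

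The real part of $T$ vanishes at $a=\zeta/4$. The real part of $S$ vanishes at $a=a_-$, where the integrand in (1) is imaginary. By (2) and (3), for small $a>0$ the equation $T=S$ therefore reads

$$\int_a^{\zeta/4}\Theta\Big(\frac\zeta{4v}\Big)dv=\int_a^{a_-}\vartheta(v)\,dv. \tag{14}$$

We use (14) for all $0<a\le\frac12$. After division by $a$ it takes the form $g(\sigma)=j(a)$, where

$$\sigma=\frac\zeta{4a},\qquad g(\sigma)=\int_1^\sigma\Theta(\sigma/v)\,dv,\qquad j(a)=\frac1a\int_a^{a_-}\vartheta(v)\,dv.$$

We have $g'(\sigma)=2|1-1/\sigma|^{1/2}$, and $g$ increases from $-\pi$ to $\infty$ on $(0,\infty)$. On $[a_-,\frac12]$, the function $\vartheta$ is increasing and less than $\pi$. Hence $j>-\pi$, and $j'=-(\vartheta+j)/a<0$ for $a\ne a_-$. So there is a unique root $\sigma$, and for $a\ne a_-$ it is analytic with $\sigma'<0$.

Near $a=a_-$, the functions $g$ and $j$ are positive analytic multiples of $(\sigma-1)|\sigma-1|^{1/2}$ and $(a_--a)|a_--a|^{1/2}$ respectively. Taking signed $2/3$ powers gives the same conclusions there. The inequality $\sigma'<0$ says that $a\zeta'<\zeta$.

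Finally, let $a\ne a_-$ and $\sigma_1=b^2/(4a(1-a))$. Differentiating (14) gives

$$\tfrac14g'(\sigma)\zeta'=\Theta(\sigma)-\Theta(\sigma_1).$$

The function $\Theta$ increases as its argument moves away from $1$. So $\zeta'\ge0$ will follow if $\sigma_1$ lies between $1$ and $\sigma$.

The point $a\sigma_1$ lies between $a$ and $a_-$. For $v$ between $a$ and $a\sigma_1$, the number $a\sigma_1/v=b^2/(4v(1-a))$ lies between $1$ and $b^2/(4v(1-v))$. Hence $\Theta(a\sigma_1/v)\le\vartheta(v)$. Integrating shows that $g(\sigma_1)$ lies between $0$ and $j(a)=g(\sigma)$, as required. ∎

## 6. Proof of the theorem

### Part (I)

By Lemma 4 and compactness, there are $\varepsilon>0$ and a symmetric open rectangle $\Omega\supset[-1/\delta,\frac12]$ on which $\zeta$ is holomorphic and

$$\operatorname{Re}a<1,\qquad |y|<\varepsilon,\qquad |\zeta|>2\varepsilon,\qquad \big(\max(\operatorname{Re}a,0)+3\varepsilon\big)\,|\zeta'/\zeta|<1.$$

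Integrating vertically gives $|\arg\zeta(a)|\le\alpha(a)-cy$ on $\Omega\cap\mathbb H$, for some $c>0$. So $(a,\log\zeta(a))\in\mathcal D$. Since $\alpha$ is Lipschitz, $\rho=O(1/y)$ at this point. By analytic continuation from $a<0$, we have $T(a,\zeta(a))=S(a)$ on $\Omega\cap\mathbb H$.

Set $z=N\zeta(a)$ and

$$X=z(\tilde qZ'-q\tilde Z'),\qquad Y=z(q\tilde Z-\tilde qZ).$$

The Wronskian relation and the second formula for $Z$ in (b) give the exact identity

$$q=XZ+YZ'=e^{z/2}\big[(X+\tfrac12Y)M-YM'\big]. \tag{15}$$

At $x=k\in\{0,\dots,N\}$, the residues of $\tilde q,\tilde Z,\tilde Z'$ are $-q,-Z,-Z'$. The poles therefore cancel, so $X$ and $Y$ are holomorphic in $\Omega$. They are real for real $a$.

For $y>0$, the factors $e^{NS}$ and $e^{-NT}$ of Propositions 2 and 3 cancel, and

$$zq\tilde Z=\zeta e^{J+\tilde J},\qquad z\tilde qZ=\phi\,G\,e^{-J-\tilde J}. \tag{16}$$

Since $Z'/Z$ and $\tilde Z'/\tilde Z$ lie in $\mathcal A$, both $X$ and $Y$ have tame expansions. By Lemma 1, these expansions hold uniformly on $[-1/\delta,\frac12]$, with analytic coefficients. Multiplying (15) by $(-1)^n\|t_n\|$ and using (4) gives (I).

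### Part (II)

By (4), it suffices to expand

$$F(a)=q(x)\,\Gamma(1-x)\,N^xe^{-N\hat S(a)}.$$

Proposition 2 and (13) give

$$F=\sqrt{-2\pi a}\;e^{J+J_*}. \tag{17}$$

For $a\le-2$, the expansions of $J$ and $J_*$ have bounded coefficients and remainders. This proves (II) in that range.

For the remaining range, let $\Omega$ be the rectangle $-3<\operatorname{Re}a<(1-\delta/2)a_-$, $|y|<1$. In $\Omega$, the only singularities of $F$ are simple poles at positive integers $x=k$. We have $|q(k)|\le1$ and $k!\ge(k/e)^k$. So the residue at $x=k$ has modulus at most

$$\frac{N^ke^{-N\hat S(kh)}}{(k-1)!}\le k\,e^{-N\operatorname{Re}S(kh)}=k\exp\Big(-N\int_{kh}^{a_-}\vartheta(v)\,dv\Big)\le Ne^{-2cN},$$

with $c=c(\delta)>0$. The sum $F^\flat$ of these polar parts is thus $O\big(e^{-cN}/\operatorname{dist}(x,\{1,2,\dots\})\big)$. In particular, it has a tame expansion whose coefficients are all zero.

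By (17) and Lemma 1, the holomorphic function $F-F^\flat$ has a uniform expansion on $[-2,(1-\delta)a_-]$, with the coefficients of (17). For $a\le0$ the term $F^\flat$ is $O(e^{-cN})$, and is absorbed in the remainder. This proves (II). ∎

## 7. Comparison with Pan and Wong

This section is not needed for the proof. It confirms that the expansions are those of [10].

**The constants.** Pan and Wong use the phases

$$f=b\log(1-t)+(1-b)\log t+b\log(1-(1-t)w)+a\log\frac w{w-1},\qquad \psi=a\log\frac u{u-1}+\eta u.$$

With $\eta=-\zeta$, the critical points have $w_\pm=\frac12(1\pm R/b)$ and $u=\frac12(1\pm P)$. Denote the critical values by $f_\pm$ and $\psi_\pm$. For $a>a_-$, label the points in the upper half-plane by $+$. Their defining equations are $f_\pm=\psi_\pm+\gamma$, with real parts taken when $a<0$.

By stationarity, $df_\pm/da=\log(w_\pm/(w_\pm-1))$. So $\operatorname{Re}(f_++f_-)$ is constant in $a$. At $a=0$ the critical points $(t,w)$ are $(1/(1+b),1)$ and $(1-b,0)$, which shows that the constant is $2\chi$. Since $\operatorname{Re}(\psi_++\psi_-)=-\zeta$, we get $\gamma=\chi+\zeta/2$.

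For $a>0$, integrate from the point where the critical points coalesce, working above the cut. This gives

$$f_+=\chi-i\pi a-\iota\,a\,j(a),\qquad \psi_+=-\tfrac12\zeta-i\pi a-\iota\,a\,g(\sigma),$$

where $\iota=1$ for real critical points and $\iota=i$ otherwise. Their remaining equation is therefore (14).

For $a<0$, integration from $a=0$ gives $f_-=\chi+S$, while $\psi_-=T-\zeta/2$. So their equation is $T=S$. Their constant for the gamma expansion is $f_--a\log(-a)+a$, which equals $\tilde\gamma$.

**The coefficients.** The proof computes them. One solves (8) and (11) order by order, integrates to obtain $J$ and $\tilde J$, and substitutes in (15)–(17).

The coefficients are also unique, so they do not depend on the method. This is clear for (II). For (I), fix $b$ and an interval in $(0,\frac12)$. We claim that, for large $N$, each of $Z$ and $Z'$, taken at $z=N\zeta(a)$, vanishes somewhere in the interval.

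Neither function vanishes off the axis, since the calculation (9) for $Z(tz)$ on $0<t<1$ gives $\ell(Z'\bar Z)>0$. If the claim failed, then $h\log|Z|$ or $h\log|Z'|$ would be harmonic in a disc centred on the interval, for infinitely many $N$. These functions are bounded above, by the first step of Lemma 1 applied to $e^{-CN}Z$ or $e^{-CN}Z'$. They converge to $\operatorname{Re}S$ off the axis. Harnack's theorem would make $\operatorname{Re}S$ harmonic across the axis. But it is even in $y$, and by (2) its one-sided normal derivative is nonzero. This proves the claim.

Now subtract two expansions of the form (I) with continuous coefficients, and evaluate at these zeros. Since $Z$ and $Z'$ have no common zero, the coefficients agree on $[0,\frac12]$, order by order.

**The size of the remainder in (II).** By (17), $e_0$ has order $\sqrt{|a|}$ as $a\to-\infty$. The same growth is noted in [10, §7]. In this limit, the ratios $e_l/e_0$ tend to the coefficients of the normalized Stirling series of $\binom{2n}n/|K|$. In particular,

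$$\frac{e_1}{e_0}\to\frac1{12}\Big(\frac1{1-b}-\frac1{2b}-\frac{13}{1+b}\Big),$$

which is not identically zero. So the factor $\sqrt{1+|a|}$ in the total remainder is necessary.
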